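\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cantor}{\{0,1\}^{\NN}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\eps}{\varepsilon}

\title{Turing degrees of left orders on computable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of Turing degrees arise as the degrees of the left
orders of a computable group. For every non-empty $\Pi^0_1$ class $P$ we build
a computable abelian group whose orders consist of a computable copy of
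$P\times\{\pm1\}$ and of orders of PA degree. Conversely, if a computable
group has infinitely many left orders, then its space of left orders maps
computably onto $\cantor$, and so has a member of every PA degree. The degree
spectra of left-orderable computable groups are therefore exactly
$\{\mathbf 0\}$ and the spectra of $\Pi^0_1$ classes that contain all PA
degrees. Each of them is realized by an abelian group.
\end{abstract}

The orders of a computable field or group form a $\Pi^0_1$ class, that is, an
effectively closed subset of $\cantor$. For fields nothing more can be said:
Metakides and Nerode \cite{MN}, making a construction of Craven \cite{Craven}
effective, represented every non-empty $\Pi^0_1$ class as the space of orders
of a computable field.

The corresponding problem for groups goes back to Downey and Kurtz \cite{DK},
see also \cite{DR}. They built a computable torsion-free abelian group with no
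computable order, and the work of Hatzikiriakou and Simpson \cite{HS} gives one
whose orders all have PA degree. Solomon \cite{Solomon} proved that a
computable torsion-free abelian group of rank at least two has orders of every
degree above $\mathbf 0'$, and of every degree if the rank is finite. Some
$\Pi^0_1$ classes are thus not represented by abelian groups.
Kach, Lange and Solomon \cite{KLS} then found groups that have computable
orders without having orders of every degree. Martin \cite{Martin}
characterized the possible degrees of bases and gave further restrictions on
those of orders.

Less is known for non-abelian groups. There are sufficient conditions for a
group to have left orders in many degrees \cite{DDHT,CDH}, a detailed study of
the solvable Baumslag--Solitar groups \cite{HLR}, and computable orderable
groups with no computably ordered copy \cite{HT,Darbinyan}. Without
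computability there is a general dichotomy, due to Linnell \cite{Linnell}: a
group has finitely many or uncountably many left orders.

These results leave open, already for abelian groups, the following question:
\emph{which sets of Turing degrees are the set of degrees of the left orders of
a computable group?} We answer it completely (Corollary~\ref{cor:main}). Apart
from $\{\mathbf 0\}$, the non-empty ones are the sets of degrees of $\Pi^0_1$
classes that contain every PA degree, and the answer is the same for abelian
groups as for all groups.

The realization is Theorem~\ref{thm:embed}. It embeds a given class in a space
of orders while controlling the degrees of all the remaining orders. An
embedding of this form was used for tilings by Jeandel and Vanier \cite{JV},
with computable remaining points; here they must be made PA instead. The
obstruction is Theorem~\ref{thm:linnell}, an effective form of Linnell's
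theorem. Its abelian case is short, and the work lies in treating all groups.

Section~\ref{S:prelim} fixes the definitions and gives a criterion for having
left orders of all PA degrees. In Section~\ref{S:fields} we reprove the
representation by fields in the form we need. Section~\ref{S:space} builds a
vector space over such a field and finds all its orders that are not of PA
degree. The realization follows in Section~\ref{S:abelian}, and the obstruction
is proved in Section~\ref{S:general}.

\section{Preliminaries}\label{S:prelim}

\subsection{Left orders}

A \emph{left order} on a group $G$ is a total order such that $g<h$ implies
$kg<kh$. We identify it with its positive cone $\{g: g>1\}$ and write $\LO(G)$
for the set of left orders. For abelian groups we simply speak of orders. A
subgroup is \emph{convex} for $<$ if it contains $g$ whenever it contains some
$h$ with $1<g<h$. It is \emph{relatively convex} if it is convex for some left
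order. A left order is \emph{Conradian} if for all $f,g>1$ there is $n\geq1$
with $fg^n>g$.

We use three classical facts about a left-orderable group $G$, see \cite{DNR}.
\begin{itemize}
\item[(F1)] The convex subgroups of a left order form a chain. For $g\neq1$,
there are a largest convex subgroup $C$ omitting $g$ and a smallest convex
subgroup $D$ containing $g$. The pair $(C,D)$ is the \emph{jump} of $g$. A
convex subgroup containing $h^n$, with $n\neq0$, contains $h$. Replacing the
order on a convex subgroup by any left order of that subgroup gives a left
order on $G$.
\item[(F2)] A subgroup is relatively convex if and only if it is the stabilizer
of a point in an order-preserving action of $G$ on a totally ordered set. The
intersection of two relatively convex subgroups is relatively convex. So is a
relatively convex subgroup of a relatively convex subgroup.
\item[(F3)] (Conrad \cite{Conrad}) For each jump $(C,D)$ of a Conradian order
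there is a homomorphism $\tau:D\to\RR$ with kernel $C$ such that $\tau(h)>0$
implies $h>1$.
\end{itemize}

The next lemma is also standard.

\begin{lemma}\label{lem:leading}
Let $<$ be an order on a non-zero finite-dimensional $\QQ$-vector space $U$.
There is a non-zero linear map $\ell:U\to\RR$, unique up to a positive factor,
such that $\ell(v)>0$ implies $v>0$. Given a computable Euclidean norm on such
maps, the one of norm $1$ can be computed from $<$, uniformly in $<$.
\end{lemma}
\begin{proof}
The condition on $\ell$ says that $\ell(v)\geq0$ for all $v>0$. The convex hull
of finitely many positive vectors does not contain $0$, so some $\ell$ of norm
$1$ is non-negative on them. Existence follows by compactness. If $\ell$ and
$\ell'$ are not positively proportional, some $v\in U$ has
$\ell(v)>0>\ell'(v)$, so they cannot both work. Finally $\ell$ is the only
point of the unit sphere that satisfies a list of closed conditions enumerated
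by $<$. By compactness, $<$ computes it to any precision.
\end{proof}

We call this map of norm $1$ the \emph{leading form} of the order.

\subsection{Computability background}

A \emph{$\Pi^0_1$ class} is the set of infinite paths of a computable binary
tree. Its \emph{spectrum} $\Sp(P)$ is the set of Turing degrees of its members.
By compactness, the emptiness of a $\Pi^0_1$ class is a computably enumerable
(c.e.) property of its index. The members of a finite $\Pi^0_1$ class are
computable.

Let $(\varphi_e)$ be the usual list of partial computable functions, and let
$\DNC$ be the $\Pi^0_1$ class of those $x\in\cantor$ such that
$x(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ halts. A degree is \emph{PA} if
it computes a member of $\DNC$, and $\PA$ is the set of these degrees. Given
indices of two $\Pi^0_1$ classes that are not both empty, an oracle of PA
degree can select a non-empty one. In particular it computes a member of every
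non-empty $\Pi^0_1$ class \cite{JS}.

The following lemma is a form of the uniqueness of Medvedev complete classes,
see Simpson \cite{Simpson}. We include the proof.

\begin{lemma}\label{lem:PA}
If a $\Pi^0_1$ class $Q$ has a computable map $\Phi$ onto $\cantor$, then
$\PA\subseteq\Sp(Q)$.
\end{lemma}
\begin{proof}
Let $R_0=\Phi^{-1}(\DNC)$. From an index of a $\Pi^0_1$ class
$R\subseteq R_0$, the recursion theorem gives a number $e=e(R)$ such that
$\varphi_e(e)$ searches for $i\in\{0,1\}$ with
$\{z\in R:\Phi(z)(e)\neq i\}=\emptyset$ and outputs it. If $R\neq\emptyset$
the search cannot succeed, because $\Phi(R)\subseteq\DNC$. So $\Phi(z)(e)$
takes both values on $R$.

Let $Y$ have PA degree. Given $R_n\neq\emptyset$, use $Y$ to select $j_n$ such
that $R_n'=\{z\in R_n:z(n)=j_n\}$ is non-empty, and put
\[R_{n+1}=\{z\in R'_n:\Phi(z)(e(R'_n))=Y(n)\}.\]
The sequence $z=j_0j_1\dots$ belongs to every $R_n$ and is computable from $Y$.
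Conversely, from $z$ and an index of $R_n$ one finds an index of $R'_n$, then
$Y(n)$, then an index of $R_{n+1}$. Hence $z\equiv_TY$.
\end{proof}

\subsection{Left orders and $\Pi^0_1$ classes}

A group is \emph{computable} if its domain and its law are. Then $\LO(G)$ is a
$\Pi^0_1$ class.

A computable family $(g_u)$ of elements of $G$, indexed by the binary words,
defines a computable map $\Phi:\LO(G)\to\cantor$. The image $x$ of an order is
given by
\[x(n)=1\iff g_{x(0)\dots x(n-1)}>1 .\]
We say that $G$ is \emph{branching} if $\Phi$ is onto for some family. By
compactness it suffices that $\Phi$ have dense image. By Lemma~\ref{lem:PA}, a
branching group has left orders of every PA degree.

\begin{lemma}\label{lem:ranktwo}
Let $D$ be a relatively convex subgroup of a computable group $G$. If $D$ has a
homomorphism to a torsion-free abelian group under which two elements $a,b$
have linearly independent images, then $G$ is branching.
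\end{lemma}
\begin{proof}
For each irrational $t\in(0,1)$ there is a homomorphism $\rho:D\to\RR$ with
$\rho(a)=1$ and $\rho(b)=t$. Order $D$ by $\rho$, breaking ties with any left
order on the kernel, and extend to $G$ by (F1). In this order, for $k>0$, we
have $b^ka^{-m}>1$ if and only if $t>m/k$. Put $g_u=b^ka^{-m}$, where $m/k$ has
binary expansion $0.u1$. Then $\Phi$ sends this order to the binary expansion
of $t$, so its image is dense.
\end{proof}

\section{$\Pi^0_1$ classes and number fields}\label{S:fields}

We need the theorem of Craven \cite{Craven} and Metakides--Nerode \cite{MN}
with a field that is algebraic over $\QQ$.

\begin{theorem}\label{thm:field}
For every non-empty $\Pi^0_1$ class $P$ there is a computable tower of number
fields $E_0=\QQ$, $E_{n+1}=E_n(\theta_n)$, with union $F$, such that:
\begin{itemize}
\item $[E_{n+1}:E_n]=2$, and all complex conjugates of $\theta_n$ have modulus
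less than $1$;
\item the embeddings of $F$ into $\RR$ can be indexed as $(\iota_x)_{x\in P}$,
with $x(n)=1$ if and only if $\iota_x(\theta_n)>0$;
\item the sign of $\iota_x(a)$ is computable from $x\in P$ and $a\in F$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $P$ be the set of paths of a computable tree $T$. We label the real
embeddings of $E_n$ by distinct words of length $n$, in such a way that every
word of $T$ of length $n$ is a label. The embedding of $E_0$ gets the empty
word.

Choose $w_n\in E_n$ that is positive under the real embeddings whose label is
in $T$ and negative under the others. This is possible because $E_n$ is dense
in the product of its real completions. If $w_n$ is a square in $E_n$, multiply
it by a prime that is not a square in $E_n$. Then divide it by a large square
integer, so that all its conjugates have modulus less than $1$. These
conditions are decidable, so $w_n$ can be found by search. Put
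$\theta_n=\sqrt{w_n}$.

The embedding labelled $u$ has two real extensions to $E_{n+1}$ if $u\in T$,
and none otherwise. In the first case we give the label $u1$ to the extension
with $\theta_n>0$ and the label $u0$ to the other. The real embeddings of $F$
thus correspond to the paths of $T$. The sign of $\iota_x(a)$ for $a\in E_n$
is computed from the first $n$ bits of $x$.
\end{proof}

An element of $E_n$ is \emph{totally positive} if it is positive under every
real embedding of $E_n$.

\section{Producing a space with few easy orders}\label{S:space}

Fix a non-empty class $P$ and the field $F$ of Theorem~\ref{thm:field}. The
additive group of $F$ has many orders that do not come from a real embedding.
We want to make all of them hard to compute without complicating the others.

To do so we place copies $Fb_q$ of $F$ at dyadic points $q\geq0$, and from time
to time we identify two neighbouring copies. As in \cite{DK,KLS}, the
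identification involves a huge integer, so that it contradicts nothing decided
earlier. The new ingredient is that it also involves multiplication by an
element $1+\eps\theta_n$ close to $1$. An order coming from a real embedding is
unaffected by this factor. Any other order is slightly rotated by it, and we
shall see that the rotation lets it find a member of $\DNC$.

A \emph{cell} is an interval $I=[n+k2^{-d},n+(k+1)2^{-d}]$ with $n,d\geq0$ and
$0\leq k<2^d$. We write $I^-<I^+$ for its endpoints and call $n$ its
\emph{block} and $d$ its \emph{depth}. Its \emph{address} is the binary
expansion $u_0\dots u_{d-1}$ of $k$ with $d$ digits, so the two halves of a
cell of address $u$ have addresses $u0$ and $u1$. We use the following
vocabulary:
\begin{itemize}
\item $I$ is \emph{dead at time $s$} if, for some $e<d$, the computation
$\varphi_e(e)$ halts within $s$ steps with value $u_e$;
\item $I$ is \emph{dead} if it is dead at some time, and \emph{alive}
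otherwise;
\item $I$ is \emph{terminal} if it is dead and is a half of an alive cell;
\item a \emph{main point} is an endpoint of an alive or terminal cell.
\end{itemize}
These notions have the following properties.
\begin{itemize}
\item[(C1)] The subcells of a cell that is dead at time $s$ are dead at time
$s$. A cell that is not dead at time $s$ has a half that is not dead at time
$s$. An alive cell has an alive half.
\item[(C2)] Every alive cell contains a terminal cell, because
$\varphi_e(e)=0$ for infinitely many $e$.
\item[(C3)] An oracle that computes an infinite sequence of alive cells, each
a half of the previous one, has PA degree. Indeed the addresses converge to a
member of $\DNC$.
\item[(C4)] If $p<q$ are main points, then for all large $d$ the interval
$[p,q]$ is tiled by alive cells of depth $d$ and terminal cells of depth at
most $d$. Indeed these cells tile $[0,\infty)$, and they refine every alive or
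terminal cell of depth at most $d$.
\end{itemize}
We put $\eps_d=2^{-d^2-4}$. Then
\begin{equation}\label{eq:eps}
\eps_{d+1}\leq\eps_d/2,\qquad \eps_{d+1}/\eps_d\to0,\qquad
2^d\eps_{d+1}\to0,\qquad \sum_{k\geq1}2^{k+1}\eps_k\leq\tfrac14 .
\end{equation}

\subsection{The construction}

A \emph{formal sum} is a finite $F$-linear combination of symbols $b_q$, with
$q\geq0$ dyadic. Fix a computable list $v_0,v_1,\dots$ of all of them.

At each moment of the construction, an interval $[0,s]$ is tiled by finitely
many cells, called \emph{pieces}. Their endpoints are the \emph{nodes}.
Initially there is only the node $0$. Each piece is \emph{open} or
\emph{closed}. A closed piece $J$ in block $n$ carries a totally positive
\emph{multiplier} $m_J\in E_{n+1}$ and imposes the relation
\[b_{J^+}=m_J\,b_{J^-}.\]

A \emph{run} is a maximal set of consecutive nodes joined by closed pieces.
Choose one node in each run, say $p_1<\dots<p_k$. Modulo the current
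relations, a formal sum on the current nodes can be written uniquely as
$\sum a_jb_{p_j}$. For $x\in P$, its \emph{$x$-sign} is the sign of
$\iota_x(a_j)$ for the last non-zero $a_j$, and is $0$ if all the $a_j$ vanish.
This does not depend on the choice of the $p_j$, because multipliers are
totally positive.

\begin{lemma}\label{lem:close}
Let $J$ be an open piece in block $n$, let $c\in E_{n+1}$ be totally positive,
and let $S$ be a finite set of formal sums on the current nodes. One can
compute an integer $K>0$, as large as desired, such that closing $J$ with
multiplier $Kc$ preserves the $x$-sign of every element of $S$, for every
$x\in P$.
\end{lemma}
\begin{proof}
Choose $J^-$ and $J^+$ as the representatives of their runs, and let $a^-,a^+$
be their coefficients in an element of $S$. Closing $J$ merges the two runs.
The coefficient of $b_{J^-}$ becomes $a^-+Kca^+$, and the other runs keep their
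coefficients. If $a^+=0$ nothing changes. Otherwise take $N>n$ with
$a^\pm\in E_N$, and take $K$ so large that
$K\iota(c)|\iota(a^+)|>|\iota(a^-)|$ for the finitely many real embeddings
$\iota$ of $E_N$. Then $\iota_x(a^-+Kca^+)$ has the sign of $\iota_x(a^+)$ for
all $x\in P$, so the $x$-sign is preserved. Only finitely many lower bounds on
$K$ are needed.
\end{proof}

Round $s=0,1,2,\dots$ of the construction has three steps.
\begin{enumerate}
\item Add the open piece $[s,s+1]$.
\item Replace every open piece by its two halves, both open.
\item Let $S$ consist of the $v_i$, $i\leq s$, that involve only current nodes.
Consider in turn each cell $I$ that is maximal among the cells dead at time $s$
and that contains an open piece. Let $n$ be its block and $d$ its depth. Close
the open pieces of $I$ one after the other by Lemma~\ref{lem:close}. Use $c=1$
for all but the last. For the last, use $K>2d$ and
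$c=(1+\eps_d\theta_n)/\mu$, where $\mu$ is the product of the multipliers of
the other pieces of $I$.
\end{enumerate}
The element $1+\eps_d\theta_n$ is totally positive by
Theorem~\ref{thm:field}, so step~3 is legitimate. Steps 1 and 2 only insert new
runs, so they preserve $x$-signs.

Let $V$ be the $F$-vector space of formal sums on all the nodes ever created,
modulo all the relations ever imposed. We write $p\sim q$ if the nodes $p$ and
$q$ eventually lie in the same run.

\begin{lemma}\label{lem:terminal}
Every main point is a node, and every node is equivalent to a main point. If
$I$ is a terminal cell of depth $d$ in block $n$, then $I^-\sim I^+$ and
\begin{equation}\label{eq:terminal}
b_{I^+}=K_I(1+\eps_d\theta_n)\,b_{I^-}
\end{equation}
for an integer $K_I>2d$.
\end{lemma}
\begin{proof}
A piece closed in round $s$ is dead at time $s$. So alive cells are never
closed, and by induction on the depth each of them becomes a piece and is
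split. Hence main points are nodes.

Let $I$ be terminal. Let $s$ be the first round in which, after step~2, $I$ is
a union of pieces and is dead at time $s$. We claim that $I$ then contains an
open piece. This is clear if $I$ has just been created. Otherwise $I$ was a
union of pieces at the end of round $s-1$ and was not dead at time $s-1$. By
(C1), one of those pieces was not dead at time $s-1$. That piece was open, and
its halves are open after step~2.

Since $I$ is a half of an alive cell, it is maximal among dead cells. It is
therefore treated in step~3 of round $s$, after which all its pieces are closed
and \eqref{eq:terminal} holds. Finally, a node that is not a main point lies in
a terminal cell, and is equivalent to the endpoints of that cell.
\end{proof}

\begin{lemma}\label{lem:computable}
The space $V$ has a computable presentation, in which multiplication by
elements of $F$ is computable. For each $x\in P$ it has an order $<_x$,
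uniformly computable from $x$, with the following property. If
$p_1<\dots<p_k$ are pairwise inequivalent nodes and $a_k\neq0$, then
\begin{equation}\label{eq:lex}
\textstyle\sum_ja_jb_{p_j}>_x0\iff\iota_x(a_k)>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $v_i$ be a formal sum on nodes. From the first round in which it belongs to
$S$, its $x$-sign never changes, for any $x\in P$. As $P\neq\emptyset$, it is
zero in $V$ if and only if it reduces to zero in that round. So equality in $V$
is decidable, and $V$ has a computable presentation as stated.

Declare $v>_x0$ if the final $x$-sign of $v$ is positive. At every moment the
$x$-sign defines a lexicographic order on the current quotient, so $<_x$ is an
order on $V$. It is uniformly computable from $x$ by Theorem~\ref{thm:field}.
Inequivalent nodes stay in different runs, which gives \eqref{eq:lex}.
\end{proof}

In particular no $b_q$ is zero. Since $F$ has infinite degree, $V$ is
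isomorphic as a group to $\QQ^{(\NN)}$, the direct sum of countably many copies
of $\QQ$.

\subsection{The orders that are not of PA degree}

\begin{lemma}\label{lem:lines}
Let $<$ be an order on $V$ that is not of PA degree, with $b_0>0$. There is
$x\in P$ such that, for every main point $q$ and every $a\in F$,
\begin{equation}\label{eq:lines}
ab_q>0\iff\iota_x(a)>0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $N\geq1$. Every $\QQ$-linear map $\ell:E_N\to\RR$ can be written uniquely
as $\sum_\sigma c_\sigma\sigma$, where $\sigma$ ranges over the complex
embeddings of $E_N$ and $c_\sigma\in\CC$. We use the Euclidean norm
$\|\ell\|^2=\sum|c_\sigma|^2$. For each node $q$, the order $<$ induces an
order on $E_N$ through $a\mapsto ab_q$. Let $\ell_q$ be its leading form. By
Lemma~\ref{lem:leading} it is computable from $<$, uniformly in $q$.

Fix also $n<N$. Until the last paragraph, all cells and main points are taken
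in $[n,n+1]$. Define an operator $A$ by $(A\ell)(a)=\ell(\theta_na)$. It
multiplies $c_\sigma$ by $\sigma(\theta_n)$, so $\|A\|\leq1$. For $\ell$ of
norm $1$ put
\[\eta(\ell)=\min_{\lambda\in\RR}\|A\ell-\lambda\ell\| .\]
The minimum is reached at $\lambda=\langle A\ell,\ell\rangle\in[-1,1]$. Hence
$\eta\leq1$, and $\eta$ is $2$-Lipschitz for the angular distance $\angle$ on
the unit sphere. It vanishes exactly at the eigenvectors of $A$.

For an alive or terminal cell $I$, let
$\delta(I)=\angle(\ell_{I^-},\ell_{I^+})$. This real is computable from $<$,
uniformly in $I$. If $I$ is terminal of depth $d$, then by \eqref{eq:terminal}
the form $\ell_{I^+}$ is a positive multiple of $(1+\eps_dA)\ell_{I^-}$.
Therefore
\[\tan\delta(I)=\frac{\eps_d\,\eta(\ell_{I^-})}{1+\eps_d\lambda},
\qquad\lambda=\langle A\ell_{I^-},\ell_{I^-}\rangle .\]
Since $t/2\leq\arctan t\leq t$ on $[0,1]$, we get
\begin{equation}\label{eq:angle}
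\tfrac14\eps_d\,\eta(\ell_{I^-})\leq\delta(I)\leq2\eps_d\,\eta(\ell_{I^-})
\qquad\text{for $I$ terminal of depth $d$.}
\end{equation}

\emph{Step 1: every alive cell $I$ of depth $d$ has
$\delta(I)\leq6\eps_{d+1}$.} Suppose that $\delta(I)>6\eps_{d+1}$. By the
triangle inequality, some half $J$ of $I$ has $\delta(J)>3\eps_{d+1}$, and $<$
can find such a half. By \eqref{eq:angle}, $J$ is not terminal, so it is alive.
Moreover $\delta(J)>6\eps_{d+2}$ by \eqref{eq:eps}. We can thus repeat the
operation forever, which contradicts (C3).

\emph{Step 2: the forms are close to each other.} Let $h$ be the supremum of
$\eta(\ell_q)$ over the main points, and let $p<q$ be main points. The block
has $2^k$ cells of depth $k$. So (C4), Step~1 and \eqref{eq:angle} give, for
all large $d$,
\[\angle(\ell_p,\ell_q)\leq2^d\cdot6\eps_{d+1}
+\sum_{k\geq1}2^k\cdot2\eps_kh .\]
Letting $d$ tend to infinity and using \eqref{eq:eps}, we obtain
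\begin{equation}\label{eq:diam}
\angle(\ell_p,\ell_q)\leq h/4 .
\end{equation}
As $\eta$ is $2$-Lipschitz, $\eta(\ell_q)\geq h/2$ for every main point $q$.

\emph{Step 3: $h=0$.} Otherwise choose a rational $\gamma$ with
$0<\gamma<h/8$. By \eqref{eq:angle} and Step~2, terminal cells of depth $d$
have $\delta>\gamma\eps_d$. By Step~1 and \eqref{eq:eps}, there is $d_0$ such
that alive cells of depth $d\geq d_0$ have $\delta<\gamma\eps_d$. Start from an
alive cell of depth $d_0$, and repeatedly use $<$ to search for a half with
$\delta<\gamma\eps_d$, where $d$ is the depth of that half. The search succeeds
by (C1), and the half found is alive. This again contradicts (C3).

By Step~3 and \eqref{eq:diam}, the form $\ell_q$ is the same for all main
points of $[n,n+1]$, and it is an eigenvector for multiplication by $\theta_n$.
Integers are main points and $n<N$ was arbitrary. So all main points $q\leq N$
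have the same form $\ell$, and it is an eigenvector for each of
$\theta_0,\dots,\theta_{N-1}$. These elements generate $E_N$, so
$\ell(aa')=\iota(a)\ell(a')$ for a ring homomorphism $\iota:E_N\to\RR$. Thus
$\ell=\ell(1)\,\iota$, and $\ell(1)>0$ because $b_0>0$. Since $\iota$ is
injective, we have $ab_q>0$ if and only if $\iota(a)>0$, for all $a\in E_N$ and
all main points $q\leq N$. In particular
$\iota(a)=\sup\{r\in\QQ:rb_0<ab_0\}$, so the embeddings obtained for different
$N$ agree. They define a real embedding of $F$, which is $\iota_x$ for some
$x\in P$.
\end{proof}

\begin{lemma}\label{lem:all}
An order on $V$ that is not of PA degree is $<_x$ or the reverse of $<_x$, for
some $x\in P$.
\end{lemma}
\begin{proof}
After reversing the order $<$ if necessary, we have $b_0>0$. Let $x$ be given
by Lemma~\ref{lem:lines}. Then $b_q>0$ for every main point $q$. If $I$ is
terminal, its depth $d$ is at least $1$ and
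$\iota_x(K_I(1+\eps_d\theta_n))>d$. So \eqref{eq:terminal} and
\eqref{eq:lines} give
\begin{equation}\label{eq:grow}
b_{I^+}>d\,b_{I^-}\geq b_{I^-}.
\end{equation}
Suppose that some alive cell $I$ has $b_{I^+}\leq b_{I^-}$. Then one of its
halves has the same property, and $<$ can find it. By \eqref{eq:grow} this half
is alive. Repeating the operation contradicts (C3). So $b_{I^-}<b_{I^+}$ for
every alive or terminal cell. By (C4), the map $q\mapsto b_q$ is increasing on
main points.

Now let $p<q$ be inequivalent main points. By Lemma~\ref{lem:terminal}, the
tilings of $[p,q]$ given by (C4) cannot consist only of terminal cells. So
$[p,q]$ contains alive cells of arbitrarily large depth, and by (C2) it
contains terminal cells of arbitrarily large depth. By \eqref{eq:grow} and
monotonicity, $b_q>d\,b_p$ for every integer $d$.

By Lemma~\ref{lem:terminal}, a non-zero $v\in V$ can be written as
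$\sum a_jb_{p_j}$, with pairwise inequivalent main points $p_1<\dots<p_k$ and
non-zero $a_j$. By \eqref{eq:lines} there is an integer $M$ such that
$b_{p_j}/M\leq|a_jb_{p_j}|\leq Mb_{p_j}$ for all $j$. The last term therefore
dominates the sum of the others, and $v>0$ if and only if $\iota_x(a_k)>0$. By
\eqref{eq:lex}, the order is $<_x$.
\end{proof}

\section{$\Pi^0_1$ classes and abelian groups}\label{S:abelian}

The space of Section~\ref{S:space} represents $P$ up to orders of PA degree.
Section~\ref{S:general} will show that such extra orders cannot be avoided.

\begin{theorem}\label{thm:embed}
For every non-empty $\Pi^0_1$ class $P$ there are a computable group $V$
isomorphic to $\QQ^{(\NN)}$ and a set $O$ of orders of PA degree such that
$P\times\{\pm1\}$ is computably homeomorphic to $\LO(V)\setminus O$.
\end{theorem}
\begin{proof}
Send $(x,1)$ to $<_x$ and $(x,-1)$ to its reverse. This map is computable by
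Lemma~\ref{lem:computable}. It has a computable inverse on its image: the
second coordinate is the sign of $b_0$, and $x(n)=1$ if and only if
$\theta_nb_0$ and $b_0$ have the same sign. Let $O$ be the complement of the
image. Its members have PA degree by Lemma~\ref{lem:all}.
\end{proof}

\begin{corollary}\label{cor:spectrum}
For every non-empty $\Pi^0_1$ class $P$ there is a computable abelian group $V$
with $\Sp(\LO(V))=\Sp(P)\cup\PA$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:embed} shows that the spectrum lies between $\Sp(P)$ and
$\Sp(P)\cup\PA$. It contains $\PA$ by Lemma~\ref{lem:ranktwo}, applied with
$D=V$, and Lemma~\ref{lem:PA}.
\end{proof}

Since a PA degree computes a member of $P$, the classes $P$ and $\LO(V)$ are
Muchnik equivalent: each member of one computes a member of the other. Taking
for $P$ a single computable point gives the following example.

\begin{corollary}
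There is a computable abelian group with exactly two computable orders, whose
non-computable orders have precisely the PA degrees.
\end{corollary}

The spectrum $\{\mathbf 0\}\cup\PA$ of this group is the smallest one possible
for a group that has both a computable and a non-computable left order, as we
now prove.

\section{Groups with infinitely many left orders}\label{S:general}

This section proves that every computable group with infinitely many left
orders is branching. We separate the Conradian and non-Conradian cases, as in
the proof of Linnell's theorem by Navas and Rivas \cite{NR}. The main
difficulty is in the Conradian case. There, new orders come from reversing the
signs on jumps, and we must find infinitely many distinct jumps without having
access to any order.

\subsection{Non-Conradian orders}

\begin{lemma}\label{lem:nonconrad}
A computable group with a non-Conradian left order is branching.
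\end{lemma}
\begin{proof}
Take $f,g>1$ with $fg^n\leq g$ for all $n\geq1$. Then $fg^3<fg^4\leq g$. Let
$B=\{p:1\leq p\leq g^3\}$. For $p\in B$ we have $1<fp<g$. So, with $h_1=f$,
$c=gf$ and $h_0=g^2f$,
\[1<h_1p<g<cp<g^2<h_0p<g^3\qquad\text{for all }p\in B .\]
In particular $h_0B$ and $h_1B$ are contained in $B$. Moreover $cp>p$ for
$p\in h_1B$, and $cp<p$ for $p\in h_0B$.

For a word $u=u_0\dots u_{n-1}$, put $w_u=h_{u_0}\cdots h_{u_{n-1}}$ and
$g_u=w_ucw_u^{-1}$. By left invariance, $g_up>p$ for $p\in w_{u1}B$, and
$g_up<p$ for $p\in w_{u0}B$. Now let $u'$ be any word and put $p=w_{u'}$. This
element lies in $w_uB$ for every prefix $u$ of $u'$. The relation $kp<k'p$
between $k$ and $k'$ is a left order, and its image under $\Phi$ begins with
$u'$. So $\Phi$ has dense image.
\end{proof}

\subsection{Conradian orders}

In the next two lemmas, $G$ is a computable left-orderable group that is not
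branching. By Lemma~\ref{lem:nonconrad} all its left orders are Conradian.

\begin{lemma}\label{lem:chain}
The relatively convex subgroups of $G$ form a chain. The jump $(C_g,D_g)$ of an
element $g\neq1$ is the same for all left orders, and $D_g/C_g$ is a
torsion-free abelian group of rank one.
\end{lemma}
\begin{proof}
Suppose that $H_1$ and $H_2$ are convex for $<_1$ and $<_2$ respectively, and
that there are $g_1\in H_1\setminus H_2$ and $g_2\in H_2\setminus H_1$. Let
$(C_1,D_1)$ be the jump of $g_2$ for $<_1$, and let $(C_2,D_2)$ be the jump of
$g_1$ for $<_2$. Then $H_i\subseteq C_i$. By (F2), $D_1\cap D_2$ is relatively
convex, and it contains $g_1$ and $g_2$. Let $\tau_i:D_i\to\RR$ be given by
(F3). The pair $(\tau_1,\tau_2)$ sends $g_1$ to $(0,r)$ and $g_2$ to $(r',0)$,
with $r,r'\neq0$. This contradicts Lemma~\ref{lem:ranktwo}. So we have a chain.

Let $(C,D)$ be the jump of $g$ for some left order. By (F3) and
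Lemma~\ref{lem:ranktwo}, $D/C$ is torsion-free abelian of rank one. Suppose
that $H$ is relatively convex and $C\subsetneq H\subseteq D$. Then every
element of $D$ has a non-zero power in $H$, so $H=D$ by (F1). Hence $C$ is the
largest relatively convex subgroup omitting $g$, and $D$ is the smallest one
containing $g$. This description does not depend on the order.
\end{proof}

For $g,h\neq1$ write $g\preceq h$ if $D_g\subseteq D_h$, and $g\prec h$ if the
inclusion is strict. The equivalence classes of this total preorder are the
sets $D_g\setminus C_g$, which we call \emph{levels}. Fix for each level a
homomorphism $\tau:D_g\to\RR$ with kernel $C_g$. As the rank is one, $\tau$ is
unique up to a non-zero factor. By (F3), in any left order the positive
elements of a level are either those with $\tau>0$ or those with $\tau<0$.
Conversely, any choice of one of these two halves in each level gives a set
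closed under products, and hence a left order. Two things follow.
\begin{itemize}
\item[(L1)] If $G$ has finitely many levels, it has finitely many left orders.
\item[(L2)] There is no computable sequence $(k_n)$ of elements in pairwise
distinct levels. Otherwise the family $g_u=k_{|u|}$ would make $G$ branching.
\end{itemize}

\begin{lemma}\label{lem:ce}
The relation $\prec$ is c.e.
\end{lemma}
\begin{proof}
Conjugation permutes the relatively convex subgroups, so it acts on the levels
and preserves their order. If $t$ moved the level of $g$, the elements
$t^ngt^{-n}$ would lie in pairwise distinct levels, against (L2). So all the
subgroups $C_g$ and $D_g$ are normal, and each $t\in G$ acts on $D_g/C_g$ as
multiplication by a non-zero rational. We say that $t$ \emph{inverts} $g$ if
this rational is negative. In that case $g$ and $tgt^{-1}$ have opposite signs
in every left order. Otherwise they have the same sign in every left order.

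By compactness, it is a c.e.\ property of a condition on the signs of finitely
many elements that it holds in every left order. So the relation ``$t$ inverts
$g$'' is c.e. The relation $\preceq$ is c.e.\ too, because $g\preceq h$ if and
only if there is $n\geq1$ such that, in every left order, $h^ng$ and
$h^ng^{-1}$ are both positive or both negative. Indeed, if $g\preceq h$ then
both have the sign of $h$ for large $n$, while if $h\prec g$ they have the
signs of $g$ and $g^{-1}$.

It now suffices to show that
\begin{equation}\label{eq:witness}
g\prec h\iff\text{there are $k,t\neq1$ with $g\preceq k$, $t\preceq h$ and $t$
inverting $k$.}
\end{equation}
If $t$ inverts $k$, then $t\notin D_k$ because $D_k/C_k$ is abelian. Hence
$k\prec t$, and this proves the implication from right to left.

Conversely, suppose that $g\prec h$ and that there are no such $k$ and $t$. Any
left order on $G$ induces a left order on $\Gamma=D_h/C_g$. Each non-trivial
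element of $\Gamma$ is represented by some $k$ with $g\preceq k$, and no
element of $D_h$ inverts $k$. So the action of $D_h$ on $\Gamma$ by conjugation
preserves the order.

We conclude with the centralizer argument known from the theorem of Darnel,
Glass and Rhemtulla \cite{DGR} on groups whose one-sided orders are all
two-sided. By (F2), the stabilizer $Z(y)\subseteq D_h$ of each $y\in\Gamma$ is
relatively convex in $G$. Let $y,y'\in\Gamma$. By Lemma~\ref{lem:chain} we may
assume that $Z(y)\subseteq Z(y')$. A representative of $y$ belongs to $Z(y)$,
so $y$ commutes with $y'$. Thus $\Gamma$ is abelian, and it is torsion-free
because it is ordered. Since $g\prec h$, the images of $g$ and $h$ in $\Gamma$
are linearly independent. This contradicts Lemma~\ref{lem:ranktwo}, and
\eqref{eq:witness} follows.
\end{proof}

\begin{theorem}\label{thm:linnell}
Let $G$ be a computable group with infinitely many left orders. Then there is a
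computable map from $\LO(G)$ onto $\cantor$, and $G$ has a left order of every
PA degree.
\end{theorem}
\begin{proof}
Suppose that $G$ is not branching. By (L1) it has infinitely many levels. Given
$k_0,\dots,k_{n-1}$, Lemma~\ref{lem:ce} lets us search for $k_n\neq1$ such that
$k_n\prec k_i$ or $k_i\prec k_n$ for each $i<n$, and the search succeeds. The
resulting sequence contradicts (L2). So $G$ is branching, and
Lemma~\ref{lem:PA} gives the last assertion.
\end{proof}

Jockusch and Soare \cite{JS} built infinite $\Pi^0_1$ classes whose members are
pairwise Turing incomparable. By Theorem~\ref{thm:linnell}, no computable group
has the spectrum of such a class. More precisely, we obtain the classification.

\begin{corollary}\label{cor:main}
For a non-empty set $\mathcal S$ of Turing degrees, the following are
equivalent:
\begin{enumerate}
\item $\mathcal S$ is the set of degrees of the left orders of a computable
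group;
\item $\mathcal S$ is the set of degrees of the orders of a computable abelian
group;
\item either $\mathcal S=\{\mathbf 0\}$, or $\mathcal S$ is the spectrum of a
$\Pi^0_1$ class and contains every PA degree.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly 2 implies 1. Assume 1. If $\LO(G)$ is finite, its members are
computable. Otherwise $\mathcal S$ contains $\PA$ by
Theorem~\ref{thm:linnell}. This gives 3. Finally assume 3. The set
$\{\mathbf 0\}$ is realized by $\mathbb Z$, and every other $\mathcal S$ is
realized by Corollary~\ref{cor:spectrum}.
\end{proof}

The classification does not say which spectra occur within a given isomorphism
type. Our examples are all copies of $\QQ^{(\NN)}$, and the construction uses
divisibility, whereas the examples of \cite{KLS} cover many other types. We do
not know whether every set $\Sp(P)\cup\PA$ is realized by a computable free
abelian group, or by a finitely generated group with solvable word problem.

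\end{document}
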